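\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ein}{\operatorname{Ein}_3}
\newcommand{\AdS}{\operatorname{AdS}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ph}{\operatorname{Ph}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
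\newcommand{\ldot}[1]{\langle #1\rangle}

\begin{document}

\title{Divisible domains in the Einstein Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider discrete groups acting properly and cocompactly on a connected open subset of the 3-dimensional Einstein Universe. We will show that, unless it virtually fixes a point or a photon, such a group is Anosov and the open set is the complement of its limit photons. In particular, it is virtually a free group or a surface group. Nothing is assumed about the shape of the open set or the dynamics of the group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the closed manifolds that arise as quotients of open subsets of the Einstein Universe $\Ein$. A \emph{domain} is a nonempty connected open set. A discrete subgroup of the conformal group $\SO(3,2)$ \emph{divides} a domain if it acts on it properly, with compact quotient.

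Frances developed the theory of Lorentzian Kleinian groups in~\cite{F05}. He singled out the groups without sequences of bounded distortion, attached to them a limit set made of photons, and constructed Schottky groups dividing the complement of this set. Charette, Francoeur and Lareau-Dussault then built Schottky groups from disjoint crooked surfaces, and proved that their groups have no sequence of bounded distortion either~\cite{CFL}. More generally, Guichard and Wienhard showed that any group which is Anosov with respect to photons acts properly and cocompactly off its limit set~\cite{GW}.

Are there any other examples? Neighboring geometries suggest that there should be many. Degenerate Kleinian groups divide discs in the Riemann sphere. Benoist found Zariski dense groups that divide convex domains in projective 3-space and contain $\mathbb Z^2$~\cite{Be}. We show that nothing of the kind happens in $\Ein$.

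\begin{thm}\label{thm:main}
Let $\Gamma<\SO(3,2)$ divide a domain $\Omega\subset\Ein$. Then at least one of the following holds.
\begin{enumerate}
\item $\Gamma$ is Anosov with respect to photons, and $\Omega$ is the complement of the union of its limit photons.
\item A subgroup of finite index in $\Gamma$ fixes a point or preserves a photon.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $\Gamma<\SO(3,2)$ be a discrete group that does not satisfy {\rm(2)}, for instance a Zariski dense one. Then $\Gamma$ divides a domain if and only if it is Anosov with respect to photons. In that case the domain is unique, $\Gamma$ is virtually a free group or a closed surface group, and every small deformation of $\Gamma$ divides a domain.
\end{cor}

The closest earlier results concern domains of a prescribed shape. Kassel and Tholozan proved that compact quotients of reductive homogeneous spaces are sharp, and deduced that those of anti-de Sitter space are Anosov~\cite{KT}. Chalumeau and Galiay proved that a divisible domain which is bounded in a Minkowski patch is a diamond~\cite{CG}.

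The main difficulty is to rule out bounded distortion. Such sequences leave \emph{wings}, that is, half lightcones, in the complement of $\Omega$. We will show that the group must then follow every path of conformal maps preserving two wings. This forces wings to close up into quadrilaterals, whose signs are incompatible with a photon in general position. Several steps rest on the fact that $\Ein$ is not orientable.

Section~\ref{sec:einstein} presents the Einstein Universe and its conformal dynamics. Section~\ref{sec:nowing} treats domains whose complement contains no wing, and Section~\ref{sec:cone} those whose complement contains a whole lightcone. The intermediate case occupies Sections~\ref{sec:return} and~\ref{sec:compl}. Section~\ref{sec:end} concludes the proofs.

\section{Einstein Universe}\label{sec:einstein}

We use the symplectic model; see~\cite{BCDGM}. Let $(V,\omega)$ be a real symplectic space of dimension four. The kernel of $\omega:\Lambda^2V\to\R$ is a copy of $\R^{3,2}$, whose null lines correspond to Lagrangian planes. Thus a point of $\Ein$ is a Lagrangian plane, and $\Sp(V)$ doubly covers $\SO^0(3,2)$. Our statements are insensitive to finite index, so we will usually regard $\Gamma$ as a subgroup of $\Sp(V)$.

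\subsection{Photons, lightcones and wings}

A line $\xi\in\PP(V)$ determines a \emph{photon}, the circle of Lagrangian planes containing it. We denote it by $\xi$ as well. Two photons meet if and only if they are $\omega$-orthogonal. Two points $p,q$ are \emph{incident} if $p\cap q\ne0$.

The photons through $p$ form the projective line $\PP(p)$, and their union is the \emph{lightcone} $\LL(p)$. A photon $\xi$ not through $p$ meets $\LL(p)$ in a single point, which lies on the photon
\[
\pi_p(\xi)=\xi^\perp\cap p.
\]
If $p,q$ are not incident, $\pi_p$ identifies $\PP(q)$ with $\PP(p)$. We identify both with the circle $C(p,q)=\LL(p)\cap\LL(q)$. The \emph{homotheties} of $(p,q)$ are the maps $h_t$ acting by $e^t$ on $p$ and by $e^{-t}$ on $q$. They preserve each photon through $p$ or $q$.

\begin{defn}
A \emph{wing} with \emph{vertex} $p$ is a nondegenerate closed arc $J\subsetneq\PP(p)$, or the union of its photons. A photon $\xi$ \emph{crosses} $J$ if it does not pass through $p$ and $\pi_p(\xi)$ is interior to $J$.
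\end{defn}

If $J$ consists of the nonnegative combinations of $u$ and $v$, then $\xi$ crosses $J$ exactly when
\begin{equation}\label{eq:cross}
\omega(\xi,u)\,\omega(\xi,v)<0.
\end{equation}
Sign conditions of this kind were used for crooked surfaces in~\cite{BCFG}. Observe that if $x\ne p$ lies on an interior photon of $J$, then every other photon through $x$ crosses $J$.

\subsection{Cauchy spheres}

A \emph{Cauchy sphere} $S$ is the set of null lines orthogonal to a timelike vector of $\R^{3,2}$. Any two non-incident points lie on one. Each photon $\xi$ meets $S$ in exactly one point $\tau(\xi)$. Cutting along $S$ presents $\Ein$ as $S\times[0,1]$, with $(y,1)$ glued to $(-y,0)$.

\begin{lemma}\label{lem:degree}
Let $U\subset\Ein$ be open, let $x_0\in U\cap S$, and let $r:U\to S$ be a continuous map which is the identity on $U\cap S$. Then $r^{-1}(x_0)$ is not compact.
\end{lemma}

\begin{proof}
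Otherwise the restriction of $r$ to $U\cap(S\times\{t\})$ has a local degree over $x_0$ that does not depend on $t$. For $t=0$ this restriction is an inclusion, of degree $1$. For $t=1$ it is given by the antipodal map, of degree $-1$.
\end{proof}

\subsection{Conformal dynamics}

Let $a_n\to\infty$ in $\Sp(V)$. A \emph{limit} of this sequence is an accumulation point $A$ in $\PP(\End V)$. A \emph{limit of $\Gamma$} is a limit of a divergent sequence in $\Gamma$. The $\omega$-adjoint $A^*$ is the corresponding limit of $a_n^{-1}$. By the Cartan decomposition, there are two possibilities.
\begin{itemize}
\item $A$ has rank one. Then $\im A$ and $\im A^*=(\ker A)^\perp$ are photons.
\item $A$ has rank two. This is the case of \emph{bounded distortion}. Then $p^+=\im A=\ker A^*$ and $p^-=\ker A=\im A^*$ are Lagrangian. We call $p^+$ the \emph{vertex} of $A$. The formula $\mu(\theta)=A(\theta^\perp)$ defines a projective isomorphism $\mu:\PP(p^-)\to\PP(p^+)$.
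\end{itemize}
In both cases, if $a_n\to A$ and $x_n\to x$, then every accumulation point of $a_nx_n$ contains the subspace $Ax$.

From now on $\Gamma$ divides a domain $\Omega$, and $\Lambda=\Ein\setminus\Omega$. Set
\[
I(p)=\{\theta\in\PP(p)\mid\theta\text{ meets }\Omega\},\qquad E(p)=\PP(p)\setminus I(p).
\]
The photons contained in $\Lambda$ form a closed subset of $\PP(V)$, so $E(p)$ is closed and depends upper semicontinuously on $p$. For any limit $A$, set
\[
\Ph(A)=\{Ax\mid x\in\Omega,\ \dim Ax=1\}\subset\PP(V).
\]
This is $\{\im A\}$ in rank one, and the open set $\mu(I(p^-))\subset\PP(p^+)$ in rank two. The next lemma is a form of Frances' description of the dynamics~\cite{F05}.

\begin{lemma}\label{lem:dyn}
Let $A$ be a limit of $\Gamma$.
\begin{enumerate}
\item If $A$ has rank two, the photons of $\Ph(A)$ lie in $\partial\Omega$.
\item If $\Omega$ meets every lightcone, then this is also true in rank one, and in either rank $Ax\ne0$ for all $x\in\Omega$.
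\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_n/\|\gamma_n\|\to A$.

(1) Let $\theta\in I(p^-)$. Choose $x=\theta\oplus\R u\in\Omega$ with $u\notin p^-$. Let $y=\ldot{Au,w}$ be any point of $\mu(\theta)$ other than $p^+$. The vectors $w_n=\gamma_n^{-1}w/\|\gamma_n\|$ tend to $A^*w$, which spans $p^-\cap u^\perp=\theta$. Choose $u_n\to u$ with $\omega(u_n,w_n)=0$. Then $x_n=\ldot{u_n,w_n}\to x$ and $\gamma_nx_n\to y$. By properness, $y\in\partial\Omega$.

(2) In rank two, $p^-\in\Omega$ would give $\LL(p^+)\subset\Lambda$ by (1). So $Ax\neq0$ on $\Omega$.

In rank one, suppose that $Ax=0$ for some $x\in\Omega$, which means that $x$ lies on the photon $\im A^*$. Choose a lightcone $\LL(q)$ meeting this photon only at $x$, and assume that $\gamma_nq\to q'$. Any $y\in\LL(q')$ is a limit of points $y_n\in\LL(\gamma_nq)$. If $y$ is not on $\im A$, then $\gamma_n^{-1}y_n\to x$, so $y\notin\Omega$. Thus $\LL(q')\subset\Lambda$, a contradiction. Hence $\im A^*\subset\Lambda$, and likewise $\im A\subset\Lambda$.

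Finally, some compact set $K\subset\Omega$ meets every lightcone, and $\gamma_nK$ accumulates only on the photon $\im A$. Each point of that photon is its sole intersection with some lightcone. So $\gamma_nK$ accumulates on all of it.
\end{proof}

\begin{lemma}\label{lem:block}
Let $a_n\to\infty$ in $\Sp(V)$ converge projectively to $A$.
\begin{enumerate}
\item Suppose that $A$ has rank two. If $\zeta$ is a limit of photons contained in $a_n\Lambda$ and does not pass through $p^+$, then $\pi_{p^+}(\zeta)\notin\Ph(A)$.
\item Suppose that $\Omega$ meets every lightcone. If a wing $J$ lies in $a_n\Lambda$ for all $n$, then no photon of $\Ph(A)$ crosses $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The photon $A^*\zeta$ is a limit of photons in $\Lambda$, so it belongs to $E(p^-)$. Moreover $\mu(A^*\zeta)=\pi_{p^+}(\zeta)$.

(2) Let $p$ be the vertex of $J$. Suppose that $\xi\in\Ph(A)$ crosses $J$, and put $\zeta=\pi_p(\xi)$. If $A^*\zeta\ne0$, then $A$ has rank two and $\pi_{p^+}(\zeta)=\xi$, contradicting~(1). If $A^*\zeta=0$, then $A^*|_p$ has rank one, and its kernel is interior to $J$. A subsequence of the arcs $a_n^{-1}J$ then converges to an entire projective line. So $\Lambda$ contains a lightcone, again a contradiction.
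\end{proof}

If $\Gamma$ has no limit of rank two, the images of its limits are its \emph{limit photons}. We write $\Omega_\Gamma$ for the complement of their union.

\begin{defn}
A finitely generated group $\Gamma<\Sp(V)$ is \emph{Anosov with respect to photons}, or simply \emph{Anosov}, if there are $c,c'>0$ such that
\[
\log\frac{\sigma_1(\gamma)}{\sigma_2(\gamma)}\ge c|\gamma|-c'\qquad\text{for all }\gamma\in\Gamma.
\]
Here $\sigma_1\ge\sigma_2$ are the largest singular values and $|\gamma|$ is the word length.
\end{defn}

By~\cite{KLP,BPS}, such a group is word hyperbolic and the definition agrees with that of~\cite{GW}. The limit photons form the image of its boundary map.

\section{Complements without wings}\label{sec:nowing}

The negative lines of $\R^{3,2}$ form anti-de Sitter space $\AdS_4$, whose boundary is $\Ein$. Writing a unit timelike vector as $(u\sinh\rho,\cosh\rho\cos t,\cosh\rho\sin t)$ with $u\in S^2$, the metric is
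\[
g=d\rho^2+\sinh^2\!\rho\,du^2-\cosh^2\!\rho\,dt^2.
\]
As a manifold, $\AdS_4$ is the quotient of $\R^3\times\R$ by the orientation-reversing map $z(x,t)=(-x,t+\pi)$.

The first part of the next lemma is akin to Kulkarni's parity obstruction to compact space forms~\cite{Ku}. The second contains a version with boundary of the sharpness theorem of~\cite{KT}.

\begin{lemma}\label{lem:ads}
Let $\Gamma<\SO^0(3,2)$ be discrete and torsion-free. Let $U\subset\Ein$ be an invariant open set, possibly empty, such that $\Gamma$ acts properly on $\AdS_4\cup U$. Denote the quotient by $N$.
\begin{enumerate}
\item If $\partial N$ has a compact component, then $N$ is compact.
\item If $N$ is compact, then $\partial N$ is nonempty and connected, and $\Gamma$ is Anosov.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $N$ is aspherical, and $z$ is central in $\pi_1N$. Let $\Q^w$ be the rational orientation system. A central element acts trivially on group homology, while $z$ acts on $\Q^w$ by $-1$. Therefore $H_*(N;\Q^w)=0$, and
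\[
H_3(\partial N;\Q^w)\cong H_4(N,\partial N;\Q^w).
\]
The dimension of the left side is the number of compact boundary components. That of the right side is $1$ if $N$ is compact and $0$ otherwise. Only the Anosov property remains to be proved.

Suppose that $N$ is compact, and lift a Riemannian metric of $N$ to $\AdS_4\cup U$. The dual Lorentz metric at $[v]$ is $g^*(\alpha,\alpha)=-\ldot{v,v}\ldot{\alpha_v,\alpha_v}$, where $\alpha_v$ is the pullback of the covector $\alpha$ to $\R^{3,2}$ at $v$. This invariant tensor extends continuously to the boundary. By cocompactness, $|g^*(\alpha,\alpha)|\le M^2|\alpha|^2$ for some $M$.

Since $g^*(d\rho,d\rho)=1$, the Riemannian gradient of $\rho$ has norm at least $1/M$ where $\rho>0$. The sublevel sets of $\rho$ are compact. Following the gradient downwards, we find that any $x\in\AdS_4$ is within distance $M\rho(x)$ of the compact set $\{\rho\le1\}$.

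On $\R^{3,2}$, the diagonal part of the Cartan decomposition of $\gamma$ is a product of two boosts in orthogonal planes, with eigenvalues $(\sigma_1\sigma_2)^{\pm1}$ and $(\sigma_1/\sigma_2)^{\pm1}$. The compact factors preserve $\rho$. So there is a point $x$ with $\rho(x)=0$ and $\rho(\gamma x)=\log(\sigma_1/\sigma_2)$. Hence $\gamma$ moves a fixed base point by at most $M\log(\sigma_1/\sigma_2)$ plus a constant. The Milnor--\v Svarc lemma finishes the proof.
\end{proof}

\begin{thm}\label{thm:nowing}
If $\Lambda$ contains no wing, then $\Gamma$ is Anosov and $\Omega=\Omega_\Gamma$.
\end{thm}

\begin{proof}
The domain $\Omega$ meets every lightcone. By Lemma~\ref{lem:dyn}, $\Gamma$ has no limit of rank two and $\Omega\subset\Omega_\Gamma$.

The group acts properly on $\AdS_4\cup\Omega_\Gamma$. Indeed, the two top singular values of a divergent sequence on $\R^{3,2}$ tend to infinity, and the other three are at most $1$. In Cartan coordinates, a nonpositive vector whose two expanded coordinates vanish lies on the repelling photon. So compact subsets of $\AdS_4\cup\Omega_\Gamma$ are pushed towards the attracting photon.

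As $\Omega$ is connected, $\Gamma$ is finitely generated, and by Selberg's lemma we may take it to be torsion-free. Lemma~\ref{lem:ads} shows that $\Gamma$ is Anosov and that $(\AdS_4\cup\Omega)/\Gamma$ is compact. This compact set is open in the connected manifold $(\AdS_4\cup\Omega_\Gamma)/\Gamma$, so $\Omega=\Omega_\Gamma$.
\end{proof}

\section{Complements containing a lightcone}\label{sec:cone}

Here we use convexity, with an argument on extreme rays that goes back to Vey~\cite{Ve}.

\begin{thm}\label{thm:cone}
If $\Lambda$ contains a lightcone, then $\Gamma$ virtually fixes a point or preserves a photon.
\end{thm}

\begin{proof}
Suppose not. Then $\Gamma$ is infinite, and we may take it to be torsion-free. Every invariant subspace of $\R^{3,2}$ is nondegenerate, and none has signature $(1,1)$. So there is an irreducible invariant subspace $R$ with definite orthogonal complement, of signature $(3,2)$, $(3,1)$, $(1,2)$ or $(2,2)$. Let $P$ be the orthogonal projection onto $R$.

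Since $\Omega$ misses a lightcone, its preimage in $\R^{3,2}$ has two components $\pm\hat\Omega$. Changing the signs of elements of $\Gamma$, we may assume that $\hat\Omega$ is invariant. The null vectors $w$ with $\ldot{w,\hat\Omega}\le0$ form a nonzero closed invariant cone. Each nonzero one has an unbounded orbit, by irreducibility of $R$. So the intersection $\cN$ of this cone with $R$ is nonzero, and therefore spans $R$. Consequently the closed convex cone $\cC$ generated by $P(\hat\Omega)$ contains no line. A nonzero linear form that vanishes at a point of $\hat\Omega$ changes sign on $\hat\Omega$. Hence $P(\hat\Omega)$ lies in the interior of $\cC$.

An extreme ray $e$ of $\cC$ is a limit of rays $\gamma_nP(x_n)$, with $x_n\to x\in\hat\Omega$ and $\gamma_n\to\infty$. Let $A$ be a limit of the normalized restrictions $\gamma_n|_R$. It preserves $\cC$, and it maps the interior point $P(x)$ to a nonzero point of $e$. Since $e$ is extreme, $A\cC=e$. But $A\cN\subset\cN$, and $\cN$ spans $R$. So $e\subset\cN$ or $e\subset-\cN$.

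Rays of these two kinds are orthogonal to each other, and the rays of each kind span an invariant subspace. So only one kind occurs. Thus $\cC$ is generated by null rays, and $\ldot{\,,}$ does not change sign on $\cC\times\cC$. In particular $P(x)$ is never null, for $x\in\hat\Omega$.

In signature $(3,2)$ this is absurd. In signatures $(3,1)$ and $(1,2)$, the cone $\cC$ lies in one of the two convex cones bounded by null vectors, whereas a non-null projection of a null vector lies outside both. In signature $(2,2)$, the domain $\Omega$ misses the Einstein torus defined by $R$, whose complement is $\AdS_3$. Then $\Omega/\Gamma$ is a closed Lorentzian manifold of constant curvature, and such manifolds are complete~\cite{Ca,Kl}. So $\Lambda$ is the Einstein torus, which contains no lightcone.
\end{proof}

\section{How wings produce group elements}\label{sec:return}

In this section and the next we assume:
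\begin{equation}\tag{$*$}
\begin{gathered}
\text{$\Omega$ meets every lightcone, and}\\
\text{$\Lambda$ contains two wings with non-incident vertices.}
\end{gathered}
\end{equation}
In particular, the photons contained in $\Lambda$ span $V$. Our goal is Theorem~\ref{thm:return}.

\subsection{Principal photons}

Fix a Euclidean norm on $V$, the \emph{reference norm}. By properness, we can also choose Euclidean norms $|\cdot|_x$ on $V$, depending continuously on $x\in\Omega$, with $|\gamma v|_{\gamma x}=|v|_x$. Let $\cB$ be the quotient of $\PP(\End V)\times\Omega$ by the relations $(a,x)\sim(a\gamma^{-1},\gamma x)$, $\gamma\in\Gamma$. This is a compact metrizable space. If $x_n$ leaves every compact subset of $\Omega$, then $(1,x_n)$ accumulates in $\cB$ at pairs $(A,x)$, where $A$ is a limit of $\Gamma$. We call these the \emph{limit pairs} of the sequence.

Suppose that $ax\ne0$. The image under $a$ of the $|\cdot|_x$-unit disc of the plane $x$ is an ellipse, possibly reduced to a segment. We call $(a,x)$ \emph{round} if this ellipse is a disc for the reference norm. Otherwise its major axis is the \emph{principal photon} $\xi(a,x)\subset ax$. This defines a continuous map on an open subset of $\cB$. If $a\in\Sp(V)$, the principal photon passes through the point $ax$.

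\subsection{Vertices}

Let $g_n\in\Sp(V)$ satisfy $\min_{\gamma\in\Gamma}\|g_n\gamma\|\to\infty$. After passing to a subsequence, the closures of the cosets $g_n\Gamma$ in $\PP(\End V)$ converge in the Hausdorff topology. We call the result a \emph{limit coset}. Each of its elements is the limit of a divergent sequence $g_n\gamma_n$.

\begin{lemma}\label{lem:vertices}
Let $\cA$ be either the set of limits of $\Gamma$ or a limit coset. Each $A\in\cA$ of rank two has a compact neighborhood in $\cA$ whose set of vertices embeds in $\R$. In the first case, this set of vertices is totally disconnected.
\end{lemma}

\begin{proof}
Choose a photon $\zeta$ that meets a photon of $\Ph(A)$ and avoids the vertex of $A$. For $A'$ near $A$, with vertex $p'$, the point $y(p')=\zeta\cap\LL(p')$ lies on a photon $\xi'\in\Ph(A')$ and stays in a small arc of $\zeta$. We claim that $y$ is injective. Suppose that $A'=\lim g_n\gamma'_n$ and $A''=\lim g_n\gamma''_n$ have vertices $p'\ne p''$ with $y(p')=y(p'')$. (In the first case $g_n=1$.) The corresponding photons $\xi'$ and $\xi''$ meet.

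If $p'$ and $p''$ are not incident, then $(A'')^*A'$ has rank two and is a limit of $(\gamma''_n)^{-1}\gamma'_n$. By Lemma~\ref{lem:dyn}, the photon $(A'')^*\xi'$ lies in $\Lambda$. But the map $\mu$ of $A''$ sends it to $\pi_{p''}(\xi')=\xi''\in\Ph(A'')$, so it meets $\Omega$. This is a contradiction.

If $p'$ and $p''$ are incident, their lightcones intersect in the photon $p'\cap p''$, which must be $\xi'$. Since the photons of $\Lambda$ span $V$, one of them has an image under $A''$ that is a photon of $\PP(p'')$ other than $\xi'$. This image is a limit of photons in $g_n\Lambda$, avoids $p'$ and meets $\xi'$. This contradicts Lemma~\ref{lem:block}(1), and proves the claim.

In the first case, the points $y(p')$ lie in $\partial\Omega$, and this remains true when $\zeta$ is slightly moved. Suppose that the vertices contain a connected set with two distinct points $p',p''$. For each photon near $\zeta$, the small arc between its intersections with $\LL(p')$ and $\LL(p'')$ then lies in $\partial\Omega$. These arcs cover an open set. But the boundary of an open set has empty interior.
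\end{proof}

\begin{cor}\label{cor:split}
Let $Z$ be a closed subset of $\Omega$ such that all limit pairs of sequences in $Z$ have rank two. Fix an open cover of $\Ein$. Outside a compact subset of $\Omega$, the set $Z$ is a finite disjoint union of closed sets $Z_j$, such that the vertices of the limit pairs of each $Z_j$ lie in one member of the cover.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:vertices}, the vertices in question form a compact set, contained in a finite union of zero-dimensional compact sets. It is therefore zero-dimensional~\cite{HW}, and splits into finitely many disjoint compact pieces subordinate to the cover. For $x\in Z$ outside a compact set, the two longest axes of the $|\cdot|_x$-unit ball span a well-defined plane. It depends continuously on $x$, and converges to the vertex along any sequence with a limit pair. Sort the points of $Z$ according to the piece to which this plane is close.
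\end{proof}

\subsection{Density}

\begin{thm}\label{thm:dense}
The domain $\Omega$ is dense.
\end{thm}

\begin{proof}
Otherwise, choose a Cauchy sphere $S$ containing points $x_0\in\Omega$ and $x_1\notin\overline\Omega$. Identify $S$ with $\C\cup\{\infty\}$ so that $x_0=0$ and $x_1=\infty$. We will construct a map $r:\Omega\to\C$ that contradicts Lemma~\ref{lem:degree}.

For $p\in\Ein$, let $T(p)$ be the set of points $\tau(\theta)$, where $\theta$ is a photon through $p$ contained in $\partial\Omega$. It is a compact subset of $\C^*$. It is either at most one point or a proper subset of the circle $\LL(p)\cap S$, because $I(p)\ne\emptyset$. So it does not separate $S$, and there is a continuous logarithm on a neighborhood of it. By upper semicontinuity and compactness, we obtain $\delta>0$, a finite open cover $\{U_i\}$ of $\Ein$, and open sets $D_i\subset\C^*$ carrying a logarithm, such that $D_i$ contains the $2\delta$-neighborhood of $T(p)$ for all $p\in U_i$. We also take $2\delta$ smaller than the spherical distance from $\partial\Omega\cap S$ to $\{0,\infty\}$.

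Let $s(a,x)$ be the ratio of the second axis to the first, for the image under $a$ of the $|\cdot|_x$-unit ball of $V$. Write $s(x)=s(1,x)$. On limit pairs, $s$ vanishes exactly in rank one. Let $K\subset\Omega$ be a compact set meeting every orbit and every lightcone. For each limit pair $(A,x)$ with $x\in K$, there is $x'\in K$ with $Ax'\in\Ph(A)$. In rank one, $\xi(A,x)=Ax'$. By compactness and Lemma~\ref{lem:dyn}(2), there is $\varepsilon>0$ such that whenever $s(A,x)\le\varepsilon$, the pair is not round and $\tau(\xi(A,x))$ is within $\delta$ of $\tau(Ax')\in\partial\Omega$.

Let $\Omega'$ be the complement in $\Omega$ of a large relatively compact open set containing $x_0$. On $\Omega'\cap\{s\le\varepsilon\}$ define
\[
r(x)=\tau(\xi(1,x)).
\]
This takes values in $\C^*$, and $r(x)=x$ when $x\in S$.

By Corollary~\ref{cor:split}, $\Omega'\cap\{s\ge\varepsilon\}$ splits into closed sets $Z_j$, each with its vertices in some $U_i$. On $Z_j\cap\{s=\varepsilon\}$ the map $r$ is already defined, and on $Z_j\cap S$ we take the identity. If $\Omega'$ is far enough out, all these values lie in $D_i$. For the identity, this holds because every accumulation point of $Z_j$ on $\partial\Omega$ lies on a photon of $\Ph(A)$, for one of its limit pairs $(A,x)$. Extending $\log r$ by Tietze's theorem, we extend $r$ to $Z_j$ with values in $\C^*$.

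Thus $r$ is defined and nonzero on $\Omega'$. Extend it by the identity on $\Omega\cap S$, and then to a continuous map $\Omega\to\C$. The set $r^{-1}(x_0)$ is compact, a contradiction.
\end{proof}

\begin{cor}\label{cor:nocross}
An interior photon of a wing in $\Lambda$ crosses no wing in $\Lambda$.
\end{cor}

\begin{proof}
Let $\xi$ be interior to $J\subset\Lambda$, and let $y$ be a point of $\xi$ other than the vertex. Since $y\in\partial\Omega$, it lies on a photon of $\Ph(A)$ for some limit $A$ of $\Gamma$. By Lemma~\ref{lem:block}(2), this photon crosses no wing in $\Lambda$. In particular it does not cross $J$, so it equals $\xi$.
\end{proof}

\subsection{Returning to the group}

\begin{thm}\label{thm:return}
Let $p,q$ be non-incident points and let $g_n\in\Sp(V)$. Assume one of the following.
\begin{itemize}
\item[(a)] There are wings $J$ and $J'$, with vertices $p$ and $q$, contained in $g_n\Lambda$ for all $n$.
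\item[(b)] Every photon through $p$ or $q$ is a limit of photons contained in $g_n\Lambda$.
\end{itemize}
Then along a subsequence $g_n=k_n\gamma_n$, where $\gamma_n\in\Gamma$ and $k_n$ converges in $\Sp(V)$.
\end{thm}

\begin{proof}
Otherwise we obtain a limit coset $\cA$. Let $\cB_\infty\subset\cB$ be the compact set of pairs $(A,x)$ with $A\in\cA$. For such a pair, $Ax\ne0$. Indeed, the limits of photons of $g_n\Lambda$ span $V$, so one of them, say $\zeta$, has $A^*\zeta\ne0$. The photon $A^*\zeta$ lies in $\Lambda$, and it would pass through $x$ if $Ax=0$.

Given a point $x_0$ and a reference norm, let $\cK\subset\cB_\infty$ be the closed set of pairs whose ellipse has a major axis contained in $x_0$. (For a round pair, every diameter counts as a major axis.) It contains the set $\cK_0$ of pairs with $Ax\subset x_0$.

\smallskip
\emph{Step one: we can choose $x_0$ and the norm so that $\cK_0$ lies in an open and closed subset $\cK'$ of $\cK$ without round pairs.}

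In case (b), let $A\in\cA$ have rank two. If its vertex $p^+$ were not incident to $p$, or not incident to $q$, Lemma~\ref{lem:block}(1) would give $\Ph(A)=\emptyset$. This is excluded by $(*)$, so $p^+\in C(p,q)$. Choose $x_0$ timelike related to $p$ in the Minkowski patch $\Ein\setminus\LL(q)$. Then $\LL(x_0)$ misses $C(p,q)$. So all pairs in $\cK$ have rank one, and we take $\cK'=\cK$.

In case (a), we first choose the norm. The ellipses of the pairs in $\cB_\infty$ with $\im A\subset p$ form, up to scale, a compact set of possibly degenerate ellipses in $p$. A degenerate one spans a photon of $\Ph(A)$, which does not cross $J'$ by Lemma~\ref{lem:block}(2). So our compact set omits some degenerate ellipses, and hence some nondegenerate one. We make this ellipse the unit disc of the reference norm on $p$. Then the closed set
\[
\cK_1=\{(A,x)\in\cK\mid\im A\subset p\}
\]
contains no round pair.

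Next we choose $x_0$. By Lemma~\ref{lem:vertices}, the set $\Pi$ of vertices of elements of $\cA$ is a countable union of compact sets that embed in $\R$. There is a countable subset of $\Pi\setminus\{p\}$ meeting every arc contained in one of these sets. The lightcone of each of its points is nowhere dense in $\LL(p)$. Choose $x_0\ne p$ on an interior photon $\phi$ of $J$, outside all these lightcones. Then $\Pi\cap\LL(x_0)$ is a countable union of zero-dimensional compact sets, so it is zero-dimensional~\cite{HW}.

By Lemma~\ref{lem:block}(2), no photon of any $\Ph(A)$, $A\in\cA$, crosses $J$. This has two consequences:
\begin{itemize}
\item[(i)] the only such photon that can pass through $x_0$ is $\phi$;
\item[(ii)] no point of $\phi$ other than $p$ belongs to $\Pi$.
\end{itemize}
It follows that $\cK_1$ contains $\cK_0$, as well as all pairs of $\cK$ with $A$ of rank one.

We claim that $\cK_1$ is a union of components of $\cK$. If not, the boundary bumping theorem for continua gives a connected subset of $\cK\setminus\cK_1$ whose closure meets $\cK_1$. On this subset the vertex is a continuous function with values in $\Pi\cap\LL(x_0)$. So it is a constant $p'\ne p$. A pair in the closure that belongs to $\cK_1$ has $\im A\subset p\cap p'$. Thus $A$ has rank one, and $\im A=\phi$ by~(i). Then $p'$ lies on $\phi$, contradicting~(ii).

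In a compact metric space, a closed union of components has arbitrarily small open and closed neighborhoods. We take $\cK'$ to be a small one.

\smallskip
\emph{Step two: a retraction near $x_0$.}

By Theorem~\ref{thm:dense}, we can multiply $g_n$ on the left by elements tending to the identity so that $x_0\in g_n\Omega$. This does not change $\cA$. Choose an open neighborhood $\cO$ of $\cK'$ in $\cB$, such that $\xi$ is defined on its closure and its frontier misses $\cK$. Let $S$ be a Cauchy sphere through $x_0$, and set
\[
U=\{g_nx\mid x\in\Omega,\ (g_n,x)\in\cO\},\qquad r(g_nx)=\tau(\xi(g_n,x)).
\]
The map $r$ is defined on the closure of $U$ in $g_n\Omega$, and is the identity on $U\cap S$.

As $n\to\infty$, the pairs $(g_n,x)$ accumulate only on $\cB_\infty$, and the pairs $(g_n,g_n^{-1}x_0)$ only on $\cK_0$. So for large $n$ we have $x_0\in U$, and $r$ stays at a positive distance from $x_0$ on the frontier of $U$ in $g_n\Omega$. Fix such an $n$. Conjugating $\Gamma$, we may suppose that $g_n=1$.

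\smallskip
\emph{Step three: removing the far preimages of $x_0$.}

Let $B\subset S\cap\Omega$ be a small closed disc about $x_0$ that misses the image of the frontier of $U$. Then $Z=r^{-1}(B)$ is closed in $\Omega$ and contained in $U$. Along a sequence in $Z$ with limit pair $(A,x)$, the map $r$ converges to a point on a photon of $\PP(\im A)$. If $A$ had rank one, this point would lie in $\Lambda$. So $A$ has rank two, and the point lies on the lightcone of its vertex.

Cover $\Ein$ by the open sets $\{p'\mid y\notin\LL(p')\}$, with $y$ in the interior of $B$. By Corollary~\ref{cor:split}, outside a compact set, $Z$ splits into closed sets $Z_j$ on each of which $r$ omits an interior point $y_j$ of $B$. On $Z_j$, push $r$ radially away from $y_j$ towards $\partial B$. Using a cutoff function, we do nothing on a large compact set containing $B$, and push all the way outside a larger one.

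The new map $U\to S$ is continuous, since values on $\partial B$ do not move. It is still the identity on $U\cap S$, and the preimage of $x_0$ is compact. This contradicts Lemma~\ref{lem:degree}.
\end{proof}

\section{Complementary wings}\label{sec:compl}

We continue to assume $(*)$. Let $O(p)$ be the interior of $E(p)$ in $\PP(p)$. For non-incident points $p,q$, Corollary~\ref{cor:nocross} says that $O(p)$ and $O(q)$ are disjoint in $C(p,q)$.

\begin{defn}
A non-incident pair $(p,q)$ is \emph{complementary} if $E(p)\cup E(q)=C(p,q)$.
\end{defn}

This is a closed condition on non-incident pairs. For a complementary pair, $O(p)\supset I(q)$ and $O(q)\supset I(p)$ are nonempty, and each is the complement of the closure of the other. We call the pair \emph{simple} if they are arcs, and \emph{interlaced} otherwise.

For an interlaced pair, the frontier $\partial O(p)$ is nowhere dense and has at least four points. Its stabilizer in the projective group of $\PP(p)$ is therefore discrete, since a one-parameter subgroup of the stabilizer would fix all these points.

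\begin{lemma}\label{lem:zoom}
Suppose that the homotheties $h_t$ of $(p,q)$ preserve two wings of $\Lambda$ with non-incident vertices. Then there is $k\in\Sp(V)$ such that:
\begin{enumerate}
\item $k\Lambda$ contains every wing of $\Lambda$ preserved by these homotheties;
\item $(p,q)$ is complementary for $k\Omega$;
\item $k\Gamma k^{-1}$ contains elements $\epsilon_nh_{s_n}\epsilon'_n$, with $\epsilon_n,\epsilon'_n\to1$ and $s_n\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:return}, $h_{-t_n}=k_n\gamma_n$ with $t_n\to+\infty$ and $k_n\to k$. An invariant wing lies in $h_{-t_n}\Lambda=k_n\Lambda$, which gives~(1). The sequence $\gamma_n^{-1}=h_{t_n}k_n$ has a limit with $p^+=p$, $p^-=k^{-1}q$ and $\mu=\pi_p\circ k$. By Lemma~\ref{lem:dyn}, $kI(k^{-1}q)\subset E(p)$ in $C(p,q)$. As in (1), the photons of $E(p)$ lie in $k\Lambda$. This gives~(2). For (3), take the elements $k\gamma_n\gamma_m^{-1}k^{-1}$ with $m$ much larger than $n$.
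\end{proof}

By $(*)$ and Lemma~\ref{lem:zoom}, complementary pairs exist. We will freely replace $\Omega$ by a translate, and $\Gamma$ by the corresponding conjugate.

\subsection{Simple pairs}

\begin{thm}\label{thm:simple}
If all complementary pairs are simple, then $\Gamma$ virtually fixes a point or preserves a photon.
\end{thm}

\begin{proof}
Write $[u,v]$ for the wing of nonnegative combinations of $u$ and $v$. Given a simple pair, there is a symplectic basis $e_1,e_2,f_1,f_2$, with $\omega(e_i,f_j)=\delta_{ij}$, in which its two wings are $[e_1,e_2]$ and $[f_1,f_2]$. They are preserved by the homotheties of
\[
c=\ldot{e_1,f_2},\qquad c'=\ldot{e_2,f_1}.
\]
By Lemma~\ref{lem:zoom}, we may assume that $(c,c')$ is complementary, hence simple, and that both wings still lie in $\Lambda$.

The photons $e_1+e_2$ and $f_1+f_2$ cross no wing of $\Lambda$. Therefore $e_1,f_2\notin O(c)$ and $e_2,f_1\notin O(c')$. So these are the endpoints of the two arcs, and for some sign $\epsilon$ the wings at $c$ and $c'$ are $[e_1,\epsilon f_2]$ and $[e_2,-\epsilon f_1]$.

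Let $\xi$ be an interior photon of any wing in $\Lambda$, and consider
\[
\omega(\xi,e_1)\,\omega(\xi,e_2)\,\omega(\xi,f_1)\,\omega(\xi,f_2).
\]
By Corollary~\ref{cor:nocross} and \eqref{eq:cross}, the first two wings make this product nonnegative and the last two make it nonpositive. So it vanishes. The vertex of every wing in $\Lambda$ is thus orthogonal to a basis vector, and being Lagrangian it contains that vector.

The invariant set of vertices therefore lies in the union of four photons. Its Zariski closure is a finite union of points and photons, which $\Gamma$ permutes.
\end{proof}

\subsection{Interlaced pairs}

\begin{lemma}\label{lem:closing}
If there is an interlaced pair, then $\Gamma$ contains a nontrivial homothety of an interlaced pair.
\end{lemma}

\begin{proof}
Let $(p,q)$ be interlaced. Choose wings $J_1,J_2$ at $p$ and $J'_1,J'_2$ at $q$, contained in $\Lambda$, which are disjoint and alternate around $C(p,q)$. Apply Lemma~\ref{lem:zoom}, and let $g=\epsilon_nh_{s_n}\epsilon_n'\in\Gamma$ with $n$ large.

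After scaling, $g$ is close to the projection onto $p$ along $q$. So it has attracting and repelling Lagrangian planes close to $p$ and $q$. Conjugating by an element close to the identity, we make them equal to $p$ and $q$. This moves the four wings slightly, vertices included. Now $g$ acts on $p$ by $\lambda m$, with $\lambda$ large and $m\in\SL(p)$ close to the identity, and on $q$ by the dual map.

Let $\xi=\xi_p+\xi_q\in p\oplus q$ span an interior photon of $J_1$ or $J_2$. The lines $g^j\xi$ and $m^j\xi_p$ are uniformly close for all $j\ge0$. Since $g^j\xi$ crosses neither $J'_1$ nor $J'_2$, the orbit $m^j\xi_p$ avoids two fixed arcs, namely the middle halves of the original $J'_1$ and $J'_2$. It moves by small steps, so it cannot jump over them.

Hence $m$ is not elliptic. Nor is it parabolic or hyperbolic, for then generic orbits starting from $J_1$ and from $J_2$ would have the same limit. So $m=1$, and $g$ is a homothety. The pair $(p,q)$ is complementary by Lemma~\ref{lem:dyn}. It is interlaced, because $g^jJ_i$ and $g^{-j}J'_i$ converge to four alternating wings with vertices $p$ and $q$.
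\end{proof}

Let $h\in\Gamma$ be a nontrivial homothety of an interlaced pair $(p,q)$. Write $V=\R^2\otimes\R^2$, with
\[
\omega(u\otimes m,u'\otimes m')=\det(u,u')\,(m_1m_2'+m_2m_1'),
\]
so that $p=\R^2\otimes(1,0)$ and $q=\R^2\otimes(0,1)$. The circle $C(p,q)$ consists of the planes $c_\ell=\ell\otimes\R^2$, with $\ell\in\PP(\R^2)=\partial H^2$. The identity component of the centralizer of $h$ is the product of $\SL(2,\R)$, acting on the first factor, with the homotheties. Let $F<\PSL(2,\R)$ be the image of its intersection with $\Gamma$. This group preserves $\Theta=\partial O(p)$, so it is discrete.

The centralizer argument below is of the kind used by Benoist for triangles in divisible convex sets~\cite{Be}.

\begin{lemma}\label{lem:fuchsian}
The group $F$ is non-elementary and its limit set is $\Theta$.
\end{lemma}

\begin{proof}
For $o\in H^2$, let $\alpha(o)$ and $\beta(o)$ be the largest visual angles at $o$ of arcs contained in $E(p)$ and in $E(q)$, respectively. These are continuous functions. We have $\alpha>\beta$ near ideal points of $O(p)$, and $\alpha<\beta$ near ideal points of $O(q)$. Given $\theta\in\Theta$, there are therefore points $o_n\to\theta$ with $\alpha(o_n)=\beta(o_n)$.

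Let $g_n\in\SL(2,\R)$ send $o_n$ to a base point $o$. If $\alpha(o_n)$ does not tend to $0$, a subsequence satisfies (a) of Theorem~\ref{thm:return}. If it does, then (b) holds, because $E(p)\cup E(q)$ is the whole circle. So $g_n=k_n\gamma_n$, with $k_n$ convergent.

The elements $\gamma_nh\gamma_n^{-1}=k_n^{-1}hk_n$ of $\Gamma$ are bounded, so we may assume that they are all equal. Then $\gamma_n^{-1}\gamma_1=g_n^{-1}k_n\gamma_1$ centralizes $h$, and sends $o$ within bounded distance of $o_n$. So $\theta$ is a limit point of $F$. Since $\Theta$ is closed and invariant and has at least four points, the lemma follows.
\end{proof}

Let $R(m_1,m_2)=(m_1,-m_2)$. On $\PP(c_\ell)$, this is the reflection fixing the two photons that join $c_\ell$ to $p$ and to $q$.

\begin{lemma}\label{lem:reflect}
There is an open set $W\subset\PP(\R^2)$ such that $O(c_\ell)=\ell\otimes W$ for all $\ell\in\Theta$, and $RW$ is the complement of $\overline W$. For distinct $\ell,\ell'\in\Theta$, the pair $(c_\ell,c_{\ell'})$ is complementary.
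\end{lemma}

\begin{proof}
Let $f\in F$ be hyperbolic, with fixed points $\ell^\pm$, and let $f\otimes h_s\in\Gamma$ be a lift. Multiplying suitable powers of it by powers of $h$, we obtain elements $f^{n_j}\otimes h_{s_j}\in\Gamma$ with $n_j\to\infty$ and $s_j\to0$. Their limit is the projection onto $c_{\ell^+}$ along $c_{\ell^-}$. By Lemma~\ref{lem:dyn}, $(c_{\ell^+},c_{\ell^-})$ is complementary. The pairs $(\ell^+,\ell^-)$ are dense in $\Theta\times\Theta$, which proves the last assertion.

Write $O(c_\ell)=\ell\otimes W_\ell$. Since $\pi_{c_{\ell'}}(\ell\otimes m)=\ell'\otimes Rm$, the set $RW_\ell$ is the complement of $\overline{W_{\ell'}}$ whenever $\ell\ne\ell'$. As $\Theta$ has at least three points, $W_\ell$ does not depend on $\ell$.
\end{proof}

\begin{lemma}\label{lem:half}
For some sign $\epsilon$, we have $W=\{m\mid\epsilon m_1m_2>0\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reflect}, it suffices to show that $W$ is an arc. Suppose not, so that the pairs $(c_{\ell^+},c_{\ell^-})$ above are interlaced. Both $h$ and $h_s$ preserve $W$, whose stabilizer is discrete. So $\Gamma$ contains $f^n\otimes1$ for some even $n>0$. This is a homothety of $(c_{\ell^+},c_{\ell^-})$.

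Apply Lemmas~\ref{lem:fuchsian} and~\ref{lem:reflect} to this new homothety. The element $h$ acts hyperbolically on the circle $C(c_{\ell^+},c_{\ell^-})$, with fixed points $p$ and $q$. Hence $p$ belongs to the new limit set. So the reflection of $\PP(p)$ fixing $\ell^+$ and $\ell^-$ exchanges $O(p)$ with the complement of its closure. In particular it preserves $\Theta$.

This holds for every hyperbolic $f\in F$. Since $\Theta$ is perfect and the pairs $(\ell^+,\ell^-)$ are dense in $\Theta\times\Theta$, these reflections do not form a discrete set. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:interlaced}
If there is an interlaced pair, then $\Gamma$ preserves a pair of points.
\end{thm}

\begin{proof}
Take $h$ and $(p,q)$ from Lemma~\ref{lem:closing}, with the notation above. Let $\cQ\subset\PP(V)$ be the quadric of decomposable tensors. Suppose that
\[
\xi=u\otimes(1,0)+u'\otimes(0,1)
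\]
spans an interior photon of a wing in $\Lambda$, and is not on $\cQ$. Thus $u$ and $u'$ are independent.

This photon crosses none of the wings $\ell\otimes\overline W$. By \eqref{eq:cross},
\[
\epsilon\det(u,\ell)\det(u',\ell)\ge0\qquad\text{for all }\ell\in\Theta.
\]
So one of the two open arcs between $[u]$ and $[u']$ misses $\Theta$, and lies in a component of $O(p)$ or of $O(q)$. On the other hand, $\pi_p(\xi)=[u']\notin O(p)$ and $\pi_q(\xi)=[u]\notin O(q)$. Hence $[u]$ or $[u']$ is an endpoint of a component of the complement of $\Theta$. There are countably many such endpoints, so $\xi$ lies in a fixed countable union of planes of $\PP(V)$.

It follows that for the vertex $x$ of any wing in $\Lambda$, the line $\PP(x)$ lies in $\cQ$ or in one of these planes. Let $\gamma\in\Gamma$. The lines $\PP(\gamma c_\ell)$, with $\ell\in\Theta$, are uncountably many and pairwise skew. So each plane contains at most one of them, and at least three lie in $\cQ$. Three skew lines determine a quadric, so $\gamma\cQ=\cQ$.

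One ruling of $\cQ$ consists of Lagrangian planes. The other contains exactly two, namely $p$ and $q$. Therefore $\gamma$ preserves $\{p,q\}$.
\end{proof}

\section{The two alternatives}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Lambda$ contains no wing, then (1) holds by Theorem~\ref{thm:nowing}. If it contains a lightcone, then (2) holds by Theorem~\ref{thm:cone}. If it contains wings and their vertices are pairwise incident, these span an invariant totally isotropic subspace of $\R^{3,2}$, and (2) holds. In the remaining case $(*)$ is satisfied, and (2) follows from Theorems~\ref{thm:simple} and~\ref{thm:interlaced}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\Gamma$ divides a domain, Theorem~\ref{thm:main} says that it is Anosov and that the domain is $\Omega_\Gamma$.

Conversely, any Anosov group acts properly and cocompactly on $\AdS_4\cup\Omega_\Gamma$, by~\cite{GW,GGKW}. Pass to a torsion-free subgroup of finite index in $\SO^0(3,2)$. Lemma~\ref{lem:ads}(2) shows that $\Omega_\Gamma\ne\emptyset$. The stabilizer $\Gamma_0$ of a component $\Omega_0$ divides it, so $(\AdS_4\cup\Omega_0)/\Gamma_0$ is compact by Lemma~\ref{lem:ads}(1). It is then open and closed in $(\AdS_4\cup\Omega_\Gamma)/\Gamma_0$, and $\Omega_\Gamma=\Omega_0$ is a domain.

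The Anosov property is open~\cite{GW}, which gives the assertion on deformations. Finally, subgroups of $\Sp(4,\R)$ that are Anosov with respect to lines are virtually free groups or closed surface groups~\cite{DGR,PT}.
\end{proof}

The second alternative cannot be omitted. A lattice of translations divides a Minkowski patch. A homothety divides the complement of a point in such a patch. The product of a cocompact Fuchsian group with a cyclic group of homotheties divides the interior of a future lightcone. We have not attempted to list the groups of this kind here.

\begin{thebibliography}{99}

\bibitem{BCDGM} T.~Barbot, V.~Charette, T.~Drumm, W.~Goldman and K.~Melnick, \emph{A primer on the $(2+1)$ Einstein universe}, in Recent developments in pseudo-Riemannian geometry, Eur. Math. Soc., 2008.

\bibitem{Be} Y.~Benoist, \emph{Convexes divisibles IV}, Invent. Math. \textbf{164} (2006).

\bibitem{BPS} J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019).

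\bibitem{BCFG} J.-P.~Burelle, V.~Charette, D.~Francoeur and W.~Goldman, \emph{Einstein tori and crooked surfaces}, Adv. Geom. \textbf{21} (2021).

\bibitem{Ca} Y.~Carri\`ere, \emph{Autour de la conjecture de L.~Markus sur les vari\'et\'es affines}, Invent. Math. \textbf{95} (1989).

\bibitem{CG} A.~Chalumeau and B.~Galiay, \emph{Proper almost-homogeneous domains of the Einstein Universe}, preprint, 2024.

\bibitem{CFL} V.~Charette, D.~Francoeur and R.~Lareau-Dussault, \emph{Fundamental domains in the Einstein Universe}, arXiv:1307.6531.

\bibitem{DGR} S.~Dey, Z.~Greenberg and J.~M.~Riestenberg, \emph{Restrictions on Anosov subgroups of $\Sp(2n,\R)$}, arXiv:2304.13564.

\bibitem{F05} C.~Frances, \emph{Lorentzian Kleinian groups}, Comment. Math. Helv. \textbf{80} (2005).

\bibitem{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Compactification of certain Clifford--Klein forms of reductive homogeneous spaces}, arXiv:1506.03742.

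\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012).

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. \textbf{22} (2018).

\bibitem{KT} F.~Kassel and N.~Tholozan, \emph{Sharpness of proper and cocompact actions on reductive homogeneous spaces}, arXiv:2410.08179.

\bibitem{Kl} B.~Klingler, \emph{Compl\'etude des vari\'et\'es lorentziennes \`a courbure constante}, Math. Ann. \textbf{306} (1996).

\bibitem{Ku} R.~Kulkarni, \emph{Proper actions and pseudo-Riemannian space forms}, Adv. Math. \textbf{40} (1981).

\bibitem{PT} M.~B.~Pozzetti and K.~Tsouvalas, \emph{On projective Anosov subgroups of symplectic groups}, arXiv:2305.05018.

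\bibitem{Ve} J.~Vey, \emph{Sur les automorphismes affines des ouverts convexes saillants}, Ann. Scuola Norm. Sup. Pisa \textbf{24} (1970).

\end{thebibliography}

\end{document}
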